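\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\cprob}[3]{\begin{center}\fbox{\parbox{0.95\textwidth}{#1\smallskip\\
\begin{tabular}{rp{0.73\textwidth}}\textit{Input:} & #2\\ \textit{Question:} & #3\end{tabular}}}\end{center}}

\title{The Complexity of Edit Distance for Ordered Graphs and Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing the edit distance between two graphs with linearly ordered vertices is \textsf{NP}-hard. We show that it is fixed-parameter tractable with respect to the distance $d$, by a deterministic algorithm with runtime $(d\log n)^{O(d)}M$, where $n$ is the number of vertices and $M$ the size of the input. The algorithm also applies to matrices under row, column and entry edits, and to the \textsc{Longest Arc-Preserving Common Subsequence} problem with unrestricted arcs. For the latter, such algorithms were known when the arcs are nested or when letters are deleted from only one of the two sequences. The non-induced variant is $\mathsf{W}[1]$-hard.
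\end{abstract}

\section{Introduction}

Let $[n]=\{1,\dots,n\}$, and let $\Sigma$ be an alphabet with a \emph{blank} symbol $0$. An \emph{ordered structure} of size $n$ is a map $G:[n]\times[n]\to\Sigma$ with no blanks on its diagonal. The elements of $[n]$ are its \emph{vertices}, and it is given by listing its non-blank entries. We think of $G(x,x)$ as the label of a vertex and of $G(x,y)$ as the label of an edge. We put $G(x,y)=0$ if $x$ or $y$ is an integer outside $[n]$. We also use a symbol $\bot\notin\Sigma$ for a missing vertex, and put $G(x,y)=\bot$ if $x=\bot$ or $y=\bot$.

Let $G$ and $H$ have sizes $n$ and $m$. An \emph{alignment} is a lattice path from $(0,0)$ to $(n,m)$. A step of the path that ends at $(x,x')$ is of one of three kinds:
\begin{center}
\begin{tabular}{ll}
the \emph{match} $(x,x')$ & if it starts at $(x-1,x'-1)$,\\
the \emph{deletion} $(x,\bot)$ & if it starts at $(x-1,x')$, and\\
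the \emph{insertion} $(\bot,x')$ & if it starts at $(x,x'-1)$.
\end{tabular}
\end{center}
In each case we call $x$ the \emph{position} of the step.

Costs are given by a function $w:(\Sigma\cup\{\bot\})^2\to\{0\}\cup[1,\infty]$, which we can evaluate in constant time. We make two assumptions.
\begin{itemize}
\item[(C1)] For $\alpha,\beta\in\Sigma$ we have $w(\alpha,\beta)=0$ if and only if $\alpha=\beta$.
\item[(C2)] We have $w(\bot,\bot)=w(0,\bot)=w(\bot,0)=0$, while $w(\alpha,\bot)$ and $w(\bot,\alpha)$ are at least $1$ for every vertex label $\alpha$.
\end{itemize}
For steps $e=(x,x')$ and $f=(y,y')$, let
\[
w(e,f)=w\bigl(G(x,y),H(x',y')\bigr).
\]
The \emph{cost} of an alignment is the sum of $w(e,f)$ over all ordered pairs of its steps, including those with $e=f$. Thus we pay for each deleted or inserted vertex and for each altered label. The edges at a deleted or inserted vertex may be charged for or not, as we please. The least cost of an alignment is the \emph{edit distance} between $G$ and $H$.

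\cprob{\textsc{Ordered Edit Distance} (OED)}{Ordered structures $G$ and $H$ of size at most $n$, with $M$ non-blank entries in total, and an integer $d$.}{Is the edit distance between $G$ and $H$ at most $d$?}

If only the diagonal entries are non-blank, this is the edit distance between strings, which Ukkonen~\cite{ukkonen} computes in $O(dn)$ time. Edges make the problem \textsf{NP}-hard. Indeed, by way of inversion graphs it contains \textsc{Permutation Pattern Matching}, which Bose, Buss, and Lubiw~\cite{bbl} proved \textsf{NP}-complete. It is therefore natural to ask whether OED is \emph{fixed-parameter tractable (fpt)} with respect to $d$, that is, solvable in time $f(d)M^{O(1)}$.

This question has been studied chiefly for \emph{arc-annotated sequences}, which Evans~\cite{evans} introduced to compare RNA molecules. These are strings in which some pairs of positions are joined by arcs. The \textsc{Longest Arc-Preserving Common Subsequence} (LAPCS) problem asks for the fewest letters whose deletion, along with their arcs, makes two such sequences equal. It is \textsf{NP}-hard even for \emph{nested} annotations, in which no two arcs cross or share an end~\cite{lin}. For nested annotations, Alber, Gramm, Guo, and Niedermeier~\cite{alber} gave an $O(3.31^d n)$-time algorithm, where $d$ is the number of deleted letters. Marx and Schlotter~\cite{ms} gave a linear-time fpt algorithm for arbitrary arcs in the one-sided case, where one sequence is to be obtained from the other. Their algorithm also allows a bounded number of arcs to be deleted from the longer sequence.

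These results leave the case in which arcs may cross and both sequences may be edited. To our knowledge this case has remained open. In Sections~\ref{sec-sketch} and~\ref{sec-slide} we settle it, along with the general problem. We assume throughout that $d,n\ge2$.

\begin{theorem}\label{thm-main}
There is a deterministic algorithm which solves OED in time $(d\log n)^{O(d)}M$. In particular, for every fixed $\varepsilon>0$, OED can be solved in time $2^{O(d\log d)}M^{1+\varepsilon}$.
\end{theorem}

The second statement follows from the first because $n\le M$ may be assumed and $(\ln n)^K\le(K/\varepsilon)^Kn^\varepsilon$. In Section~\ref{sec-cases} we spell out the consequences for sequences, graphs and matrices. We also show there that condition (C1) cannot simply be dropped.

\begin{theorem}\label{thm-hard}
Given ordered graphs $G$ and $H$ with $n$ and $n-d$ vertices, deciding whether $H$ is a (not necessarily induced) ordered subgraph of $G$ is $\mathsf{W}[1]$-hard with respect to $d$.
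\end{theorem}

One of our subroutines is modelled in form on the algorithm of Albert, Lackner, Lackner, and Vatter~\cite{allv} for pattern matching in $321$-avoiding permutations. There, once each element has a prescribed type, the embeddings form a lattice~\cite{growth}. The least embedding is found by repeatedly locating a `problem' and making the update that it forces. We use the same terms in solving a relaxation of OED in which each vertex has only two possible partners. Our updates move in both directions, so medians take the place of meets and joins. The subroutine is close to the $2$-SAT algorithm of Even, Itai, and Shamir~\cite{eis} and to the use of majority operations by Guillemot and Marx~\cite{gm}. The practice of guessing approximate lengths and then exploiting periodicity is familiar from the work of Bulteau and Komusiewicz~\cite{bk} on string partitions.

The new ingredient is the use made of the two extremal solutions of the relaxation. Either one of them reveals the approximate location of an edit, or together they exhibit a translational symmetry of both $G$ and $H$. In the second case we slide an optimal alignment along this symmetry until one of its edits reaches a place that we can compute.

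Two steps $e$ and $f$ \emph{conflict} if $w(e,f)+w(f,e)>0$. A step of an alignment is \emph{rough} if it conflicts with some step of that alignment, possibly itself, and \emph{smooth} otherwise. The following facts will often be used without comment.

\begin{lemma}\label{lem-basic}
In an alignment of cost at most $d$, there are at most $2d$ rough steps, and every smooth step is a match. The values of $x'-x$ at any two points $(x,x')$ of the path differ by at most $d$; in particular $|x'-x|\le d$.
\end{lemma}

\begin{proof}
At most $d$ pairs of steps have non-zero cost. By (C2), every deletion or insertion conflicts with itself, so there are at most $d$ of these. No other step changes $x'-x$.
\end{proof}

\section{Extremal Sketches of an Alignment}\label{sec-sketch}

We will discover an optimal alignment a piece at a time, and we record what is known of it in a \emph{frame}. This is a route from $(0,0)$ to $(n,m)$ made up of steps, called \emph{fixed}, and of jumps, called \emph{windows}. A window $W$ jumps from a point $(a,a+s)$ to a point $(b,b+t)$ weakly above and to its right, where $|s|,|t|\le d$. It carries a power of two $L\le 2n$, called its \emph{scale}. We add the subscript $W$ to these and similar symbols when the window is not clear from the context. All our frames will have $O(d)$ windows.

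Let $B$ be an alignment of cost at most $d$ which contains the fixed steps, passes through the ends of the windows, and has a rough step in every window. The \emph{core} of $B$ in $W$ is the part of $B$ from its first rough step in $W$ to its last, inclusive. Outside the core there are only matches, so the core runs from a point $(u,u+s)$ to a point $(v,v+t)$. We say that $B$ \emph{fits} the frame if, in addition, the scale of each window is the least power of two that is at least $\max\{1,v-u\}$. The \emph{rank} of $B$ is then
\[
\sum_W(2r_W-1),
\]
where $r_W$ is the number of rough steps of $B$ in $W$. The rank is at most $4d$, and it is zero only if there are no windows.

For each $x$ with $a<x\le b$, the window $W$ \emph{offers} two matches at $x$: the \emph{early} match $(x,x+s)$ and the \emph{late} match $(x,x+t)$. We regard these as different objects even if $s=t$. If the second coordinate of an offered match lies outside $[m]$, then the match simply conflicts with itself.

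Let $c$ be a vector with an integer entry $c_W\in[a,b]$ for each window. We say that $c$ \emph{activates} the early matches of $W$ at $x\le c_W$ and the late matches of $W$ at $x>c_W+L$. It says nothing about the vertices in the \emph{hole} $(c_W,c_W+L]$. We call $c$ a \emph{sketch} if no two of the matches that it activates, equal or distinct, conflict. Fixed steps play no part in this definition.

\begin{observation}\label{obs-sketch}
If $B$ fits the frame, then the vector $(u_W)$ is a sketch.
\end{observation}

Indeed, since $v\le u+L$, the matches that this vector activates are smooth steps of $B$.

To search for sketches we maintain a \emph{box}, that is, a product of intervals $[\lo_W,\hi_W]\subseteq[a,b]$. In a non-empty box, an offered match is \emph{possible} if some vector of the box activates it, and \emph{certain} if all of them do. Explicitly, the early match at $x$ is possible if $x\le\hi_W$ and certain if $x\le\lo_W$. The late match at $x$ is possible if $x>\lo_W+L$ and certain if $x>\hi_W+L$.

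A \emph{problem} is a possible match that conflicts with a certain match. No sketch in the box activates a problem. Hence Algorithm~\ref{alg-settle}, which removes the problems one by one, never discards a sketch.

\begin{algorithm}
\caption{Shrink a box until it has no problems, or show that it contains no sketch.}
\label{alg-settle}
\begin{algorithmic}
\WHILE{the box is non-empty and has a problem}
\STATE Choose a problem, offered by the window $W$ at $x$.
\STATE If it is early, update $\hi_W\leftarrow x-1$. If it is late, update $\lo_W\leftarrow x-L$.
\ENDWHILE
\STATE \textbf{Return} the box, or fail if it is empty.
\end{algorithmic}
\end{algorithm}

The next lemma is our substitute for closure under meets and joins.

\begin{lemma}\label{lem-median}
Suppose that a box is non-empty and has no problems. If $c$ is any sketch, then the vector $c'$ with entries $c'_W=\operatorname{median}(\lo_W,c_W,\hi_W)$ is a sketch in the box.
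\end{lemma}

\begin{proof}
Consider a match that is activated by $c'$ but is not certain. If it is early, then $\lo_W<x\le c'_W$, which forces $c'_W\le c_W$. If it is late, then $c'_W+L<x\le\hi_W+L$, which forces $c'_W\ge c_W$. In both cases $c$ activates it too.

Now suppose that $c'$ activates two conflicting matches. Both are possible, so neither is certain, as otherwise the other would be a problem. Hence $c$ activates both, a contradiction.
\end{proof}

\begin{proposition}\label{prop-extremal}
Given a frame and one of its windows $W_0$, in time $d^{O(1)}M\log n$ we can either determine that there is no sketch, or find sketches $c^-$ and $c^+$ whose entries at $W_0$ are respectively least and greatest among all sketches.
\end{proposition}

\begin{proof}
If two steps conflict, then one of the entries of $G$ or $H$ being compared is non-blank. Each vertex of $G$ or $H$ belongs to $O(d)$ offered matches. So there are $O(d^2M)$ conflicts among offered matches, and we can list them in time $O(d^2M\log n)$. As a box shrinks, certain matches stay certain and impossible matches stay impossible. Algorithm~\ref{alg-settle} therefore need only scan the conflicts of each match once, when it becomes certain, and takes time $O(d^2M)$.

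To find $c^-$, run Algorithm~\ref{alg-settle} on the full box. Then, while some interval has more than one point, halve such an interval, always choosing that of $W_0$ if possible. Run Algorithm~\ref{alg-settle} with the lower half, and if this fails, run it with the upper half instead. If that also fails, report that there is no sketch.

Suppose that a sketch exists. By Lemma~\ref{lem-median}, a run succeeds if and only if its initial box contains a sketch. So the current box always contains a sketch whose entry at $W_0$ is least. After $O(d\log n)$ halvings it is a single point. Conversely, a single point with no problems is a sketch. For $c^+$ we try the upper halves first.
\end{proof}

\begin{example}\label{ex-parallel}
Let $G$ have $2N$ identically labelled vertices and the edges $\{i,N+i\}$ for $i\in[N]$. Let $H$ be defined in the same way with $N-1$ in place of $N$. Take two windows of scale $1$, from $(0,0)$ to $(N,N-1)$ and from there to $(2N,2N-2)$. Consider a vector $(i,N+j)$ with $1\le i,j\le N-2$. The early match at $x\le i$ conflicts with the late match at $N+y>N+j+1$ exactly when $y\in\{x,x+1\}$, and such a pair exists if and only if $i>j$. Symmetrically, there is a conflict if $j>i$. So the vector is a sketch precisely when $i=j$, and the two holes must move together.

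If the edges of $G$ are instead $\{i,2N+1-i\}$, and likewise for $H$, then the holes must move in opposite directions. In that case the pointwise minimum of two sketches need not be a sketch.
\end{example}

\section{Sliding Cores and the $(d\log n)^{O(d)}M$ Algorithm}\label{sec-slide}

To prove Theorem~\ref{thm-main} we must locate a core. We will attach to the windows of a frame $O(d^2)$ integers in all, called \emph{landmarks}. A fitting alignment is \emph{near} a landmark $z$ of a window $W$ if its core in $W$ satisfies
\[
|z-u|\le 2L+4d.
\]

First suppose that the frame is \emph{level}, meaning that $s=t$ in every window. Replacing each window by its early matches gives an alignment, the \emph{filling} of the frame. If one of these early matches conflicts with a step of the filling, choose one such pair. Each step of the pair that comes from a window contributes its position as a landmark of that window. There are no other landmarks.

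Now suppose that the frame is not level. Choose a window $W_0$ with $s\ne t$, and compute $c^-$ and $c^+$ by Proposition~\ref{prop-extremal}. If there is no sketch, then there are no landmarks. Otherwise, we call each of the following $O(d)$ sets of steps a \emph{piece}:
\begin{itemize}
\item the set of all fixed steps;
\item for each window $W$ and each $z\in\{a,\ c^-_W+L,\ c^+_W+L\}$, the set of early matches of $W$ at $x\le z+3d$;
\item for each window $W$ and each $z\in\{b,\ c^-_W,\ c^+_W\}$, the set of late matches of $W$ at $x>z-3d$.
\end{itemize}
For a piece $\Pi$ and a window $W$, let $\lambda(\Pi,W)$ be the least $x$ at which the early match of $W$ conflicts with a step of $\Pi$. Let $\rho(\Pi,W)$ be the greatest $x$ at which the late match of $W$ does so. The landmarks of $W$ are
\[
a,\quad b,\quad c^-_W,\quad c^+_W,\quad\text{and those $\lambda(\Pi,W)$ and $\rho(\Pi,W)$ that exist.}
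\]

In either case the landmarks can be found in time $d^{O(1)}M\log n$, by listing conflicts as in the proof of Proposition~\ref{prop-extremal}. The following result is the heart of the algorithm.

\begin{proposition}\label{prop-slide}
Suppose that an alignment $B$ fits a frame. Then at least one of the following holds.
\begin{itemize}
\item[(i)] The frame is level and its filling costs no more than $B$.
\item[(ii)] Some fitting alignment with the same cost and rank as $B$ is near a landmark.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that the frame is level. If there are no landmarks, then all conflicts in the filling are between fixed steps. These belong to $B$, so (i) holds. Otherwise, let $e$ and $f$ be the chosen conflicting pair, where $e$ comes from a window. A step of the filling that comes from a window is a smooth step of $B$ unless its position lies in $(u,v]$. If neither $e$ nor $f$ were such an exception, then both would be steps of $B$ and $e$ would be smooth, which is impossible. So some landmark lies in the interval $(u,v]$ of its window, and (ii) holds.

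For the rest of the proof the frame is not level. Write $p_W=t-s$, so that $|p_W|\le d$ by Lemma~\ref{lem-basic}. Among the fitting alignments of the given cost and rank, choose $B$ so that $p_{W_0}u_{W_0}$ is as large as possible. Assume that $B$ is near no landmark. We will contradict the choice of $B$.

\smallskip\noindent\emph{The symmetry.}
For each window $W$, put
\begin{align*}
z_1&=\max\bigl(\{a\}\cup\{c+L : c\in\{c^-_W,c^+_W\},\ c<u\}\bigr),\\
z_2&=\min\bigl(\{b\}\cup\{c : c\in\{c^-_W,c^+_W\},\ c>u\}\bigr),
\end{align*}
and let $Z_W=(z_1,z_2]$. Since $v\le u+L$ and $B$ is near none of $a$, $b$, $c^-_W$ and $c^+_W$, we have
\begin{equation}\label{eq-room}
z_1<u-4d\qquad\text{and}\qquad z_2>v+4d.
\end{equation}
The interval $Z_W$ lies entirely to one side of the hole of $c^-$. Hence there is $\sigma^-_W\in\{s,t\}$ such that $c^-$ activates $(x,x+\sigma^-_W)$ for all $x\in Z_W$. It is $t$ if $c^-_W<u$ and $s$ if $c^-_W>u$. Define $\sigma^+_W$ from $c^+$ in the same way, and set
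\[
\delta_W=\sigma^-_W-\sigma^+_W\in\{0,p_W,-p_W\}.
\]
By Observation~\ref{obs-sketch} and extremality, $c^-_{W_0}\le u_{W_0}\le c^+_{W_0}$. Both inequalities are strict because $B$ is near no landmark. Therefore $\delta_{W_0}=p_{W_0}\ne0$.

Let $W$ and $V$ be windows, possibly equal, and let $x\in Z_W$ and $y\in Z_V$. Since $c^-$ and $c^+$ are sketches, (C1) gives
\[
G(x,y)=H(x+\sigma^+_W,y+\sigma^+_V)=H(x+\sigma^-_W,y+\sigma^-_V).
\]
This has two consequences:
\begin{align}
H(x'+\delta_W,y'+\delta_V)&=H(x',y')&&\text{if } x'-\sigma^+_W\in Z_W,\ y'-\sigma^+_V\in Z_V,\label{eq-H}\\
G(x+\delta_W,y+\delta_V)&=G(x,y)&&\text{if } x,x+\delta_W\in Z_W,\ y,y+\delta_V\in Z_V.\label{eq-G}
\end{align}
The first is a restatement of the second equality above. For the second, note that both sides equal $H(x+\sigma^-_W,y+\sigma^-_V)$.

\smallskip\noindent\emph{The slide.}
Form $B'$ from $B$ as follows. In each window $W$, take the early matches at $x\le u+\delta_W$, then the core of $B$ translated by $(\delta_W,\delta_W)$, and then the late matches at $x>v+\delta_W$. By \eqref{eq-room} this is an alignment. Call a step of $B'$ \emph{inner} if it lies in a window and its position is in $(z_1+3d,z_2-3d]$, and \emph{outer} otherwise. The translated cores consist of inner steps. The outer steps are steps of $B$, and each of them lies in a piece that is contained in $B$.

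If $e$ is an inner step in $W$, let $\bar e$ be its translate by $(-\delta_W,-\delta_W)$. Then $\bar e$ is a step of $B$, and it is in the core if and only if $e$ is in the translated core. For an outer step, let $\bar e=e$. Note that $e\mapsto\bar e$ restricts to a bijection from the fixed and translated core steps of $B'$ to the fixed and core steps of $B$, and sends every other step to a smooth step of $B$. We claim that
\begin{equation}\label{eq-claim}
w(e,f)=w(\bar e,\bar f)\qquad\text{for all steps $e$ and $f$ of $B'$.}
\end{equation}

This is trivial if both steps are outer. If $e$ is inner, then the position of $\bar e$ is in $(z_1+2d,z_2-2d]$. So its vertex $x$ in $G$, if it has one, satisfies $x,x+\delta_W\in Z_W$. Its vertex $x'$ in $H$, if it has one, is within $d$ of the position, and so satisfies $x'-\sigma^+_W\in Z_W$. Thus \eqref{eq-H} and \eqref{eq-G} prove the claim when both steps are inner.

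It remains to treat an inner step $e$ in $W$ and an outer step $f$. We consider $w(e,f)$; the argument for $w(f,e)$ is the same with the arguments of $G$ and $H$ transposed. If $\delta_W=0$ there is nothing to prove, so let $\delta_W=\pm p$, where $p=p_W$. Let $\Pi$ be a piece with $f\in\Pi\subseteq B$. The early matches at $x\le u$ and the late matches at $x>v$ are smooth steps of $B$. Hence $\lambda(\Pi,W)>u$ and $\rho(\Pi,W)\le v$, if these exist. As $B$ is near neither of them, in fact $\lambda(\Pi,W)>v+4d$ and $\rho(\Pi,W)<u-4d$. In other words:
\begin{equation}\label{eq-clean}
\begin{minipage}{0.8\textwidth}
in $W$, no early match at $x\le v+4d$ and no late match at $x\ge u-4d$ conflicts with $f$.
\end{minipage}
\end{equation}
If $e$ is not in the translated core, then \eqref{eq-clean} shows that $w(e,f)=0$, and $w(\bar e,f)=0$ because $\bar e$ is smooth.

So let $e$ be in the translated core, and put $I=[u-4d,v+4d]$, which lies in $(a,b]$. The positions of $e$ and $\bar e$ are in $[u-d,v+d]$. Hence a vertex $x$ of $G$ in either step is in $I$, and a vertex $x'$ of $H$ in either step has $x'-s\in I$. There are three cases.
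\begin{itemize}
\item The step $f$ is a match $(y,y')$. By \eqref{eq-clean} and (C1), for $x\in I$ we have
\[
G(x,y)=H(x+s,y')=H(x+t,y').
\]
Thus $H(x'+p,y')=H(x',y')$ whenever $x'-s\in I$. Also, whenever $x,x+p\in I$,
\[
G(x+p,y)=H(x+t,y')=G(x,y).
\]
So $w(e,f)$ and $w(\bar e,f)$ compare the same two symbols.
\item The step $f$ is a deletion $(y,\bot)$. By \eqref{eq-clean}, $w(G(x,y),\bot)=0$ for $x\in I$. Since also $w(\bot,\bot)=0$, both costs are zero.
\item The step $f$ is an insertion $(\bot,y')$. By \eqref{eq-clean}, $w(\bot,H(x',y'))=0$ for $x'-s\in I$, and again both costs are zero.
\end{itemize}
This proves \eqref{eq-claim}.

It follows that $B'$ has the same cost as $B$, and that its rough steps in each window are the translates of those of $B$. So $B'$ fits the frame and has the same rank. But the slide has increased $p_{W_0}u_{W_0}$ by $p_{W_0}^2>0$, which is the desired contradiction.
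\end{proof}

We can now give the algorithm. To \emph{resolve} a jump means either to declare it a window of some scale, or, if its ends lie on one diagonal, to replace it by fixed matches. There are $O(\log n)$ ways to do this. We may assume that $|n-m|\le d$, since otherwise the answer is no. For each resolution of the jump from $(0,0)$ to $(n,m)$ we call Algorithm~\ref{alg-search} at depth $0$, and we answer yes if an alignment of cost at most $d$ is recorded.

\begin{algorithm}
\caption{Search a frame at depth $h$.}
\label{alg-search}
\begin{algorithmic}
\STATE If the frame is level, record its filling and the cost of the filling.
\STATE If $h=4d$, stop. Otherwise compute the landmarks.
\FOR{each window $W$ and each landmark $z$ of $W$}
\FOR{each multiple $x$ of $\lceil L/2\rceil$ with $|x-z|\le3L+4d$}
\FOR{each step $e$ in $W$ that starts at a point $(x,x')$ and has both ends within $d$ of the main diagonal}
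\STATE Fix $e$, so that $W$ is split into two jumps.
\STATE For each way to resolve both jumps, search the new frame at depth $h+1$.
\ENDFOR
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

Here a step is \emph{in} $W$ if it lies in the rectangle spanned by the ends of $W$, and a point $(x,x')$ is within $d$ of the main diagonal if $|x'-x|\le d$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Everything recorded is an alignment, so an answer of yes is correct. Suppose that the edit distance is at most $d$. An optimal alignment fits one of the initial frames, with rank at most $4d$. We show by induction on the rank that if an optimal alignment $B$ fits a frame at depth $h$ with rank at most $4d-h$, then the search of that frame records an optimal alignment.

If the rank is zero, then there are no windows and $B$ itself is recorded. Otherwise $h<4d$, and we apply Proposition~\ref{prop-slide}. In case (i) the filling is optimal. In case (ii) we may assume that $B$ is near a landmark $z$ of a window $W$.

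Some step $e$ of the core in $W$ starts at a point $(x,x')$ with $x\in[u,v]$ a multiple of $\lceil L/2\rceil$. Indeed, if $L=1$ we take the first step. If $L\ge2$, then $v-u>L/2$, so $[u,v)$ contains such a multiple. As $|x-z|\le3L+4d$, the algorithm tries $e$. Resolve each of the two new jumps by matches if $B$ has no rough step in it, and otherwise as a window of the appropriate scale. Then $B$ fits the new frame.

If $e$ is rough, then the two jumps contain $r_W-1$ rough steps between them. If $e$ is smooth, then they contain $r_W$, and each contains at least one because $e$ is in the core. Either way they contribute at most $2r_W-2$ to the rank. So the rank has dropped, and the induction is complete.

Each call adds at most one window, so all frames have $O(d)$ windows. A call has $O(d^2)$ landmarks, $O(d)$ values of $x$ for each landmark, and $O(d)$ steps for each $x$. It therefore makes $O(d^4\log^2n)$ recursive calls. The depth is at most $4d$, so there are $(d\log n)^{O(d)}$ calls in all, and each takes time $d^{O(1)}M\log n$.
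\end{proof}

\begin{example}
Return to the first pair of structures in Example~\ref{ex-parallel}, with $N$ large and with no charge for the edges at a deleted vertex. Deleting the two ends of any one edge of $G$ is optimal. Let $B$ delete $i$ and $N+i$, where $i$ is close to $N/2$. The holes of $c^-$ are close to the left ends of the windows and those of $c^+$ are close to the right ends. Around the cores we thus have $\sigma^-=(-1,-2)$ and $\sigma^+=(0,-1)$, so $\delta=(-1,-1)$. The slide replaces $B$ by the alignment that deletes $i-1$ and $N+i-1$. Neither core could have moved alone. Repeated slides bring the cores near a landmark, where Algorithm~\ref{alg-search} finds them.
\end{example}

\section{Sequences, Matrices and Subgraphs}\label{sec-cases}

Theorem~\ref{thm-main} specialises as follows.

\begin{corollary}
Each of the following can be decided in time $2^{O(d\log d)}M^{1+\varepsilon}$, where $M$ is the size of the input and $\varepsilon>0$ is fixed.
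\begin{itemize}
\item[(a)] Can two arc-annotated sequences, with no restriction on their arcs, be made equal by deleting at most $d$ letters in total?
\item[(b)] Can one ordered graph be turned into another by at most $d$ insertions and deletions of vertices and edges? The edges at an inserted or deleted vertex may be counted or not.
\item[(c)] Can two matrices be made equal by at most $d$ operations, each deleting a row or a column of either matrix or changing one entry?
\end{itemize}
\end{corollary}

\begin{proof}
For (a), put the letters on the diagonal and record each arc above the diagonal by a symbol $\gamma$. Distinct symbols of $\Sigma$ have cost $\infty$, a letter against $\bot$ has cost $1$, and $\gamma$ against $\bot$ has cost $0$.

For (b), use one vertex label and record edges in the same way. Distinct symbols have cost $1$, as does the vertex label against $\bot$. The cost of $\gamma$ against $\bot$ is $1$ or $0$, according to the convention chosen.

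For (c), encode an $r\times c$ matrix $A$ by $r$ vertices labelled `row' followed by $c$ vertices labelled `column', with $G(i,r+j)=A_{ij}$. The two vertex labels have cost $\infty$ against each other and cost $1$ against $\bot$. Any other pair of distinct symbols of $\Sigma$ has cost $1$, and a matrix entry against $\bot$ has cost $0$.
\end{proof}

Part (a) is the LAPCS problem. Applied to inversion graphs, it also decides whether two permutations have a common pattern that omits at most $d$ entries in total.

The proof of Proposition~\ref{prop-slide} used (C1) to turn two sketches into a symmetry. Suppose that we abandon (C1) by letting an edge of $G$ be matched to a non-edge of $H$ for free. Then OED includes the problem of finding an increasing injection from $H$ to $G$ that sends edges to edges, which is the problem of Theorem~\ref{thm-hard}.

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
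We reduce from $k$-\textsc{Clique}, which is $\mathsf{W}[1]$-hard~\cite{df}. Let $\Gamma$ be a graph on $[N]$. Put $d=2k$ and $T=k(N+1)$, and let $h_j=j(d+1)+1$ for $0\le j\le T$. The graph $H$ has vertex set $[h_T]$. Its edges form a clique on $h_0,\dots,h_T$, and its other vertices are isolated. The graph $G$ has vertex set $[h_T+d]$, so each of its vertices is uniquely of the form $h_j+\sigma$ with $0\le\sigma\le d$.

For $j=i(N+1)$, the only \emph{allowed} value of $\sigma$ is $2i$. For $j=(i-1)(N+1)+q$ with $i\in[k]$ and $q\in[N]$, the allowed values are $2i-2$, $2i-1$ and $2i$, and we say that $j$ \emph{represents} $q$. For $j<j'$, join $h_j+\sigma$ to $h_{j'}+\sigma'$ in $G$ if and only if all of the following hold:
\begin{itemize}
\item $\sigma$ is allowed for $j$ and $\sigma'$ is allowed for $j'$;
\item if $j'=j+1$, then $\sigma'-\sigma\le1$;
\item if $\sigma$ and $\sigma'$ are distinct and odd, then $j$ and $j'$ represent adjacent vertices of $\Gamma$.
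\end{itemize}

An increasing injection from $H$ to $G$ sends each $h_j$ to some $h_j+\sigma_j$, where $0\le\sigma_0\le\dots\le\sigma_T\le d$, and every such sequence arises. If the injection preserves edges, then $\sigma_j$ climbs from $0$ to $2k$ in steps of at most one. So it takes each of the $k$ odd values, and the vertices represented there form a clique in $\Gamma$.

Conversely, let $q_1,\dots,q_k$ be a clique. Put $\sigma_{i(N+1)}=2i$. For $j=(i-1)(N+1)+q$, let $\sigma_j$ be $2i-2$, $2i-1$ or $2i$ according as $q$ is less than, equal to or greater than $q_i$. The corresponding injection preserves edges.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm-main} shows that OED is fpt with respect to the distance, but its runtime may not be optimal. The algorithms of~\cite{alber,ms} for their special cases are linear in the input size for each fixed $d$, while ours has an extra factor $(\log n)^{O(d)}$, which comes from guessing the scales. Can OED be solved in time $f(d)M$? For nested arcs the dependence on $d$ is $2^{O(d)}$~\cite{alber}, and we do not know whether this can be achieved in general.

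It would also be interesting to treat ordered hypergraphs and arrays of dimension three or more. There, conflicts involve three or more matches, and the proof of Lemma~\ref{lem-median} no longer applies. Another way of finding the extremal sketches would be needed.

\end{document}
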